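\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lie}{\mathcal L}
\newcommand{\swap}{(N\leftrightarrow M)}
\newcommand{\stm}[1]{\par\medskip\noindent{\sc #1}.}
\newcommand{\pf}[1]{\par\medskip\noindent{\em #1.}}
\newcommand{\eop}{\hfill$\blacksquare$\par\medskip}
\begin{document}

\title{Anomaly-Free Wheeler--De Witt Operators\\ and Their Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all covariantly point-split and renormalized Wheeler--De Witt operators whose algebra is anomaly free on every wavefunction built from integrals of scalar densities. The regulator, the ordering term and the potential may contain any number of derivatives. Closure holds if and only if all renormalized contact terms vanish and the operator is, up to a local similarity transformation, that of Einstein gravity. The rule $\delta(0)=0$ is thus forced by the algebra. This settles questions left open by B\l aut and Kowalski--Glikman and by Maeda and Sakamoto. The resulting equation has no solution depending on finitely many polynomial curvature integrals. For nonzero cosmological constant we solve it to all orders of the large-volume expansion, with free conformally invariant data.
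\end{abstract}

\section{Introduction}

Dirac quantization of gravity requires operators which represent the constraints and reproduce their algebra. In the metric representation one starts from
\begin{itemize}
\item[(i)] the diffeomorphism constraint $\nabla_b\pi^{ab}$ and the hamiltonian constraint
$$
\frac{\kappa^2}{\sqrt h}\Big(\pi^{ab}\pi_{ab}-\frac12\pi^2\Big)-\frac{\sqrt h}{\kappa^2}(R+2\Lambda);
$$
\item[(ii)] the substitution $\pi^{ab}(x)=-i\,\delta/\delta h_{ab}(x)$.
\end{itemize}
The product of two functional derivatives at one point is undefined. De Witt \cite{DW} proposed to set the resulting $\delta(0)$ to zero. Tsamis and Woodard \cite{TW} and Friedman and Jack \cite{FJ} showed that formal commutators are ambiguous, so that closure can be discussed only after regularization.

B\l aut and Kowalski--Glikman \cite{BK1} made the problem definite. They fixed the states to be functions of $\V=\int d^3x\sqrt h$, $\R=\int d^3x\sqrt hR$ and similar integrals. They split the points, added an ordering term, and renormalized after each action of an operator. They obtained closure on a small set of functions of $\V$ and $\R$, and conjectured that it fails whenever the hamiltonian produces terms with four or more derivatives. In a later version \cite{BK2} they enlarged the regulator and suggested that further terms in it could cancel the anomalies on higher states. For the heat kernel regulator, Maeda and Sakamoto \cite{HMS,MS} cancelled one anomaly and asked whether there are others. More recently Feng \cite{Feng} obtained approximate solutions with a volume average regulator, and Thiemann \cite{Th} defined the hamiltonian constraint as a quadratic form on a Fock space, where its commutator needs a separate regularization.

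Here we solve the problem of \cite{BK1} for all its states and all local covariant regulators at once. Theorem 1 shows that De Witt's rule gives well defined operators, with an exact algebra, on a space containing all these states. Once the domain is specified, this is essentially the classical computation. The main result is the converse, Theorem 2: up to a similarity transformation, no other prescription closes. It is a quantum counterpart of the rigidity theorems of classical geometrodynamics \cite{Ku,HKT,FM,GS}. Its last steps parallel those works. The elimination of the contact terms has no classical analogue and, as far as we know, is new.

Section 2 contains the classification. In section 3 we study solutions, and in section 4 their quantum potential. The final section lists what remains open.

\section{The commutator algebra and classification of regularized operators}

Let $\Sigma$ be a closed, connected, oriented three-manifold, and write $\int$ for $\int_\Sigma d^3x\sqrt h$. A tensor is {\em natural} if it is a polynomial, with complex coefficients, in the metric, its inverse, $\epsilon_{abc}$, $R_{ab}$ and the covariant derivatives of $R_{ab}$. An {\em invariant functional} is the integral of a natural scalar. In a {\em local functional} the integrand may also contain, polynomially, fixed smooth tensor fields such as lapses, and their derivatives.

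Let $\F$ be the space of wavefunctions $\Psi=F(I_1,\dots,I_n)$, where $n$ is arbitrary, $F$ is a smooth complex function and the $I_i$ are real local functionals. Taking the $I_i$ invariant gives the space $\F_0$ of states of \cite{BK1}.

We write the first two variations of a local functional as
$$
dI(u)=\int I'^{ab}u_{ab},\qquad d^2I(u,v)=\int u\cdot P_Iv ,
$$
where $P_I$ is a symmetric differential operator. We also put
$$
(Gp)_{ab}=p_{ab}-\tfrac12h_{ab}\,p^c{}_c,\qquad \langle p,q\rangle=p\cdot Gq,\qquad
\Gamma_N(I,J)=\int N\langle I',J'\rangle .
$$
The map $G$ is invertible. The diffeomorphism constraint is represented by $D_\xi\Psi=d\Psi(\Lie_\xi h)$, which annihilates $\F_0$.

The point-split kinetic term pairs $d^2\Psi$ with $N(x)K_t(x,x')$, where the bitensor $K_t$ tends to $G\,\delta(x,x')$ as $t\to0$. The kernel of
$$
d^2\Psi=F_{ij}\,dI_i\otimes dI_j+F_i\,d^2I_i
$$
is a smooth part plus a part supported on the diagonal. This splitting is unique, so it does not depend on how $\Psi$ is written. The smooth part gives $F_{ij}\Gamma_N(I_i,I_j)$ in the limit. The other part involves finitely many coincidence limits of derivatives of $K_t$, and these may diverge.

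A local covariant renormalization replaces the coincidence limits of the symmetrized derivatives $\nabla'_{(c_1}\cdots\nabla'_{c_n)}K_t$ by finite natural tensors. Mansfield's prescription \cite{Man}, which turns $t^{-k/2}$ into a constant $\rho^{(k)}$, is an example. We allow an {\em arbitrary} sequence of natural tensors, and regard it as the Taylor series of a bitensor $K(x,x')$ along the diagonal. At a given metric and to any finite order, $K$ is a finite sum $\sum u_\alpha(x)\otimes v_\alpha(x')$. The renormalized contact term is then
\begin{equation}
\Delta_NI=\int N\,{\rm tr}\,(P_I)_{x'}K(x,x')\big|_{x'=x}=\sum_\alpha d^2I(Nu_\alpha,v_\alpha).
\end{equation}

Adding an ordering term and a potential, we call an operator {\em admissible} if it has the form
\begin{gather}
H_N\Psi=F_{ij}\,\Gamma_N(I_i,I_j)+F_i\,A_NI_i+F\,U_N,\label{H}\\
A_NI=\Delta_NI+dI(NL),\qquad U_N=\int NU,\nonumber
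\end{gather}
with any $K$, any natural symmetric tensor $L_{ab}$ and any natural scalar $U$. Up to normalization, and with Gaussians written in terms of geodesic distance, the operators of \cite{BK1,BK2,HMS,MS,KM} are admissible. The Einstein potential is $U=\kappa^{-4}(R+2\Lambda)$. Since $H_N$ maps $\F$ to itself, $H_NH_M$ is an ordinary composition. The criterion of \cite{BK1} reads
\begin{equation}
[H_N,H_M]\Psi=0\quad\mbox{for all }N,M,\label{crit}
\end{equation}
where $\Psi\in\F_0$. The relations
\begin{equation}
[D_\xi,D_\eta]=-D_{[\xi,\eta]},\qquad [D_\xi,H_N]=-H_{\xi\cdot\nabla N}\label{DD}
\end{equation}
hold on $\F$ for every admissible operator, by covariance.

We turn to the commutator of two hamiltonians. Acting on $F(I_1,\dots,I_n)$ it gives a finite combination of derivatives of $F$, with coefficients independent of $F$. It is therefore determined by its action on exponentials $e^S$ of local functionals. We have $H_Me^S=Q_Me^S$ with $Q_M=\Gamma_M(S,S)+A_MS+U_M$, and so
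\begin{equation}
[H_N,H_M]e^S=\big(2\Gamma_N(S,Q_M)+A_NQ_M-\swap\big)e^S.\label{comm}
\end{equation}
Put $v=GS'$, so that $\Gamma_N(S,I)=dI(Nv)$. We shall use
\begin{align}
d\big[\Gamma_M(S,S)\big](Nu)&=2\,d^2S(Mv,Nu)+\int NM(\cdots),\label{id1}\\
d\Big[\int Mf(R)\Big](Nv)&=\int Mf'(R)\nabla_a\nabla_b(NS'^{ab})+\int NM(\cdots),\label{id2}
\end{align}
where the dots contain neither $N$ nor $M$. The first formula holds because $G$ contains no derivatives of the metric. The second follows from $\delta R=\nabla^a\nabla^b(u_{ab}-h_{ab}u^c{}_c)-R^{ab}u_{ab}$ and $v_{ab}-h_{ab}v^c{}_c=S'_{ab}$.

By (\ref{id1}) with $u=v$, the term of (\ref{comm}) cubic in $S$ always cancels.\footnote{Thus there is no anomaly proportional to third derivatives of $F$. On this point we disagree with \cite{BK2}.} The linear and quadratic terms vanish exactly when the expressions
\begin{gather}
2\Gamma_N(S,U_M)+A_NA_MS,\label{C1}\\
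B_{NM}(S,T)=\Gamma_N(S,A_MT)+\Gamma_N(T,A_MS)+A_N\Gamma_M(S,T)\label{C2}
\end{gather}
are symmetric in $N$ and $M$.

Let $\Box_N$ be the operator (\ref{H}) with $K$, $L$ and $U$ all zero. It arises from a point splitting without any subtraction. Take for $K_t$ the parallel transported $G$ times $t^{-3}\varphi({\rm dist}(x,x')/t)$, with $\varphi$ smooth, normalized and supported in $[1,2]$. The contact terms then vanish for every small $t>0$.

\stm{Theorem 1} {\em For any constants $c_0,c_1$ the operators
\begin{equation}
H^0_N=\Box_N+\int N(c_1R+c_0)\label{H0}
\end{equation}
satisfy, on all of $\F$,
\begin{equation}
[H^0_N,H^0_M]=c_1D_\xi,\qquad \xi^a=h^{ab}(N\nabla_bM-M\nabla_bN),\label{dirac}
\end{equation}
with $\xi$ standing to the left of the functional derivative.}

\pf{Proof} Only the potential contributes to (\ref{comm}). By (\ref{id2}) the coefficient of $e^S$ is
$$
2c_1\int S'^{ab}(N\nabla_a\nabla_bM-M\nabla_a\nabla_bN)=2c_1\int S'^{ab}\nabla_a\xi_b=c_1D_\xi S .
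$$
\eop

In particular (\ref{crit}) holds for $\Psi=\R^2$, although $H^0_N\Psi$ contains the four-derivative term $2\int N(R_{ab}R^{ab}-\frac38R^2)$. With the Einstein potential, $H^0$ belongs to the family considered in \cite{BK1}. The Claim of that paper is therefore false as stated.

To formulate the converse, let $W_{CS}$ be the gravitational Chern--Simons functional in a fixed framing of $\Sigma$. Its gradient is a nonzero multiple of the Cotton tensor $C^{ab}$, so $D_\xi W_{CS}=0$.

\stm{Theorem 2} {\em For an admissible operator the following are equivalent.
\begin{itemize}
\item[(a)] Equation (\ref{crit}) holds for all polynomials of degree at most two in invariant functionals.
\item[(b)] $K$ vanishes to all orders, and
$$
L=2GW',\qquad U=c_1R+c_0+\langle W',W'\rangle,
$$
where $c_0,c_1$ are constants and $W$ is an invariant functional plus a multiple of $W_{CS}$. Thus $H_N=e^{-W}H^0_Ne^W$.
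\item[(c)] The $H_N$ satisfy (\ref{DD}) and (\ref{dirac}) on all of $\F$, for some constant $c_1$.
\end{itemize}}

Theorem 1 shows that (b) implies (c), and (c) plainly implies (a). We now assume (a). Expanding (\ref{comm}) to second order in $S$, we find that (\ref{C1}) and (\ref{C2}) are symmetric for all invariant $S,T$. To exploit this we need invariant functionals with prescribed variations. We build them from intrinsic coordinates, a device due to Komar \cite{Komar}.

Call a point {\em generic} for $h$ if
$$
y^1=R,\qquad y^2=R_{ab}R^{ab},\qquad y^3=R_a{}^bR_b{}^cR_c{}^a
$$
have independent differentials there. This says that a certain polynomial in $R_{ab}$ and $\nabla_cR_{ab}$ is nonzero. The polynomial is not identically zero. Indeed, take $R_{ab}$ diagonal with distinct eigenvalues and $\nabla_cR_{aa}=\delta_{ca}$, and satisfy the contracted Bianchi identity with the off-diagonal components of $\nabla_cR_{ab}$. Generic jets are therefore dense, and a natural tensor which vanishes at all generic points vanishes identically. At a generic point $R_{ab}$ is not proportional to $h_{ab}$, since otherwise $dy^2=\frac23R\,dy^1$.

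Fix $h$, a generic point $x_0$, and a small neighbourhood $O$ of $x_0$ in which the $y^i$ are coordinates. From now on $N$ and $M$ are supported in $O$, and the coordinates $x$ are the $y^i$ shifted to vanish at $x_0$. Let $\zeta^i(u)$ be the variation of $y^i$ under $\delta h=u$, and set
$$
\Pi u=u-\Lie_{\zeta(u)}h .
$$
Since $\zeta(\Lie_\xi h)=\xi$, the operator $\Pi$ annihilates every $\Lie_\xi h$. Let $\G$ be the set of operators $\ell\circ\Pi$, where $\ell$ is any scalar-valued linear differential operator with smooth coefficients.

\stm{Lemma 1} {\em The symmetry of (\ref{C1}) and (\ref{C2}) extends to a larger class of diffeomorphism invariant functionals, which contains the following, all variations being taken at $h$:
\begin{itemize}
\item[(i)] for any $E_1,E_2\in\G$, a functional $T=T[E_1,E_2]$ such that, over $O$,
$$
T'=0,\qquad d^2T(u,v)=\int(E_1u\,E_2v+E_2u\,E_1v);
$$
\item[(ii)] a functional $S$ with any prescribed $S'(x_0)$;
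\item[(iii)] for any $q_a,e^a$ with $q\cdot e=0$, a functional $S$ with $S'^{ab}=(q\cdot x)e^ae^b+O(x^2)$.
\end{itemize}}

\pf{Proof} Take the class of functionals $\int\phi(f_1,\dots,f_r)$, with $\phi$ smooth and $f_j$ real natural scalars. After integration by parts, the antisymmetric part of (\ref{C1}) or (\ref{C2}) has the form $\int Mc$. The value $c(x)$ involves only finitely many derivatives of each $\phi$ at the point $f(x)$. It vanishes for polynomial $\phi$, and hence for all smooth $\phi$.

For a metric near $h$, let $\gamma_{ij}(y)$ be its components in its own coordinates $y^i$. Let $\bar\gamma$ be the value of $\gamma$ at $h$. We have $\gamma^{ij}=\nabla y^i\cdot\nabla y^j$ and $\partial/\partial y^j=\gamma_{ij}\nabla y^i\cdot\nabla$. Hence any smooth density $\lambda(y,\gamma,\partial\gamma,\dots)\,d^3y$ agrees over $O$ with a density of our class. Only its form over $O$ enters (\ref{C1}) and (\ref{C2}). Varying $h=y^*\gamma$ gives $\delta\gamma=\Pi u$.

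For (i), with $E_i=\ell_i\Pi$, take $\lambda=\sqrt{\bar\gamma}\,\ell_1(\gamma-\bar\gamma)\,\ell_2(\gamma-\bar\gamma)$.

For (ii) and (iii) take $\lambda=\sqrt{\bar\gamma}\,p^{ij}(y)\gamma_{ij}$. Then $S'=p+2\zeta^*({\rm div}\,p)$, where the transpose $\zeta^*$ has order two. So $S'$ and $p$ agree to first order at $x_0$ if ${\rm div}\,p=O(x^4)$. This can be arranged degree by degree, since a homogeneous polynomial vector $f^b$ is the flat divergence of the diagonal tensor $p^{bb}=\int_0^{x^b}f^b\,dx^b$. The corrections never change $p(x_0)$. In case (iii) ${\rm div}\,p(x_0)=0$ already, so they do not change the linear term either.
\eop

The next lemma concerns formal power series in $(x,x')$ at $(x_0,x_0)$. These form a ring without zero divisors.

\stm{Lemma 2} {\em (i) If finite sums satisfy
$$
\sum a_\alpha(x,x')\,\partial^\alpha N(x)+\sum b_\alpha(x,x')\,\partial^\alpha N(x')=0
$$
for all polynomials $N$, then all $a_\alpha$ and $b_\alpha$ vanish.

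(ii) Let $\Pi(Nw+\partial_cN\,w^c)=0$ for all polynomials $N$, where $\Pi$ and $N$ refer to one of the two points and the other is a parameter. Then $w^c_{ab}=2\delta^c_{(a}\eta_{b)}$ for some $\eta$. If all $w^c$ vanish, then $w=0$.}

\pf{Proof} (i) By linearity we may use polynomials $N(z)$ whose coefficients depend on the parameters $x,x'$. Let $r$ bound the orders, and let $a_\alpha\ne0$ have maximal $|\alpha|$. Then $N(z)=(z^1-x'^1)^{r+1}(z-x)^\alpha$ gives $\alpha!\,(x^1-x'^1)^{r+1}a_\alpha=0$, a contradiction. The same argument applies to the $b_\alpha$.

(ii) The hypothesis says that $Nw+\partial_cN\,w^c=\Lie_{\eta[N]}h$, with $\eta[N]$ a differential operator in $N$. If this operator has order $m$, the right side has order exactly $m+1$, because $k_{(a}\eta_{b)}(k)=0$ implies $\eta(k)=0$. Hence $\eta[N]=N\eta$, and both statements follow.
\eop

\stm{Lemma 3} {\em Let a scalar-valued linear differential operator $\ell$ satisfy $\ell(NS')(x_0)=0$ for all $N$ and all $S$ of Lemma 1(iii). Then its order at $x_0$ is at most two, and its second order symbol there is a multiple of $p\mapsto k_ak_bp^{ab}$.}

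\pf{Proof} Let the order at $x_0$ be $m\ge1$, with symbol $\sigma_{ab}(k)$. The choice $N=(k\cdot x)^{m-1}$ gives $q\cdot\partial_k\,\sigma_{ab}(k)e^ae^b=0$ whenever $q\cdot e=0$. Therefore $\sigma_{ab}(k)e^ae^b=c(e)(k\cdot e)^m$. Both $c(e)(e^1)^m$ and $c(e)(e^2)^m$ are quadratic polynomials in $e$. So $c$ is a polynomial of degree $2-m$.
\eop

We can now show that (a) implies (b). Below, $Y^T$ denotes the bitensor $Y$ with its two points and their indices exchanged.

\pf{Step 1. The contact kernel is pure gauge} We first find $E\in\G$, of arbitrarily high order $m$, whose principal symbol $\sigma^{ab}$ satisfies $\langle\sigma,\sigma\rangle\neq0$ at $x_0$ for some real $k$.

Let $e_1,e_2$ be unit eigenvectors of $R_{ab}$ with different eigenvalues. Take $k\neq0$ orthogonal to both, and $u=e_1\otimes e_1-e_2\otimes e_2$. On this $u$ the symbol of $\zeta^2$ is $-|k|^2R^{ab}u_{ab}\ne0$. So the third order symbol $-2k_{(a}\zeta_{b)}$ of $\Pi$ is nonzero on $u$. Put $E=(\nabla^2)^j\,\tau^{ab}\Pi_{ab}$, with a real tensor $\tau$ chosen so that $\sigma\cdot u\ne0$. The symbol $\sigma$ is real, and it is transverse to $k$ because $E\Lie_\xi h=0$. For such a tensor, $\langle\sigma,\sigma\rangle$ is the squared norm of its trace-free part in the plane $k^\perp$. Thus $\langle\sigma,\sigma\rangle>0$ at $x_0$. Shrinking $O$, we may assume this throughout $O$.

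Given $E_1,E_2\in\G$, choose $m$ larger than their orders. For a function $\chi$ and real $s$ take
$$
S=T[E_1,\chi e^{isk\cdot x}E],\qquad T=T[E_2,e^{-isk\cdot x}E].
$$
Since $S'=T'=0$, the only surviving term of (\ref{C2}) is
$$
B_{NM}=\sum_\alpha\int M\Big(\langle P_S(Nu_\alpha),P_Tv_\alpha\rangle+\langle P_Sv_\alpha,P_T(Nu_\alpha)\rangle\Big).
$$
Here
$$
P_Su=e^{isk\cdot x}\big((-is)^m\chi\,\sigma\,E_1u+O(s^{m-1})\big),
$$
and similarly for $P_T$. So $B_{NM}$ is a polynomial in $s$. Its coefficient of $s^{2m}$ is $\int\chi M\langle\sigma,\sigma\rangle K_N(E_1,E_2)$, where
$$
K_N(E_1,E_2)=(E_1)_x(E_2)_{x'}\big[N(x)K+N(x')K^T\big]\Big|_{x'=x}.
$$
As $\chi$ is arbitrary, symmetry gives $MK_N=NK_M$. Taking $M=1$ near $x_0$, we get there $K_N=NK_1$ for all $E_1,E_2$.

The set $\G$ is closed under $E\mapsto\partial_i\circ E$, and
$$
\partial_iK_N(E_1,E_2)=K_N(\partial_iE_1,E_2)+K_N(E_1,\partial_iE_2)=N\partial_iK_1(E_1,E_2).
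$$
Comparison with the derivative of $K_N=NK_1$ gives $(\partial_iN)K_1=0$. Hence $K_1=0$ and $K_N=0$. Since $E_1,E_2$ are arbitrary, this means
$$
\Pi_x\Pi_{x'}\big[N(x)K+N(x')K^T\big]=0
$$
as a formal series. Lemma 2(i) gives $\Pi_x(N\,\Pi_{x'}K)=0$, and Lemma 2(ii) gives $\Pi_{x'}K=0$.

This holds at every generic point of every metric. So on $O$, for all metrics near $h$ and to any required order,
\begin{equation}
K=\sum_\alpha u_\alpha\otimes\Lie_{\xi_\alpha}h,\qquad\mbox{where}\quad
\sum_\alpha u_\alpha\otimes\xi^c_\alpha=X^c:=\zeta^c_{x'}K.\label{gauge}
\end{equation}

\pf{Step 2. The contact kernel vanishes} For fixed $\xi$ and any local $I$,
$$
d(D_\xi I)(u)=d^2I(u,\Lie_\xi h)+dI(\Lie_\xi u).
$$
Together with (\ref{gauge}) this gives
\begin{equation}
A_NI=dI(\tilde L_N)+\sum_\alpha d(D_{\xi_\alpha}I)(Nu_\alpha),\qquad
\tilde L_N=NL-\sum_\alpha\Lie_{\xi_\alpha}(Nu_\alpha).\label{A}
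\end{equation}
Take $S=-4\V$, for which $GS'=h$, and $T=T[E_1,\chi E_2]$. We evaluate the three terms of (\ref{C2}) using $T'=0$.

Invariance of $T$ gives $A_MT=dT(\tilde L_M)$ for all nearby metrics, so the first term is $d^2T(Nh,\tilde L_M)$. The second term is zero. For the third, apply (\ref{A}) to $I=dT(Mh)$. By covariance $D_\xi I=-dT((\xi\cdot\nabla M)h)$. Altogether,
$$
B_{NM}=d^2T(Nh,\tilde L_M)+d^2T(Mh,\tilde L_N)-\sum_\alpha d^2T\big(Nu_\alpha,(\xi_\alpha\cdot\nabla M)h\big).
$$
The sum of the first two terms is symmetric, so the last term is symmetric too. Since $E_1,E_2,\chi$ are arbitrary,
$$
\Pi_x\Pi_{x'}\big[Z_{NM}+Z_{NM}^T-Z_{MN}-Z_{MN}^T\big]=0,
$$
where $Z_{NM}=N(x)X^c(x,x')\otimes\partial_cM(x')\,h(x')$.

By Lemma 2(i), the terms with $N$ at $x$ vanish separately: $\Pi_x\Pi_{x'}[Z_{NM}-Z_{MN}^T]=0$. Apply Lemma 2(ii) at $x'$ to the function $M$, which is undifferentiated in $Z_{MN}^T$. We obtain
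$$
\Pi_x(NX^c)\otimes h_{ab}(x')=2\delta^c_{(a}\eta_{b)} .
$$
The components $a=b\ne c$ give $\Pi_x(NX^c)=0$ for all $N$. By Lemma 2(ii) again, $X^c=0$. Hence $K$ vanishes to all orders at generic points, and so everywhere.

\pf{Step 3. The ordering term is a gradient} Write $L=2Gw$, and consider the one-form $\theta(u)=\int w\cdot u$ on the space of metrics. Its exterior derivative is
$$
(\delta_u\theta)(v)-(\delta_v\theta)(u)=\int u\cdot\Omega v,
$$
with $\Omega$ a natural skew differential operator. Now $A_MS=dS(ML)=2\theta(Mv)$, where $v=GS'$. With (\ref{id1}) we find
$$
B_{NM}(S,S)=2d^2S(Nv,ML)+2d^2S(Mv,NL)+4(\delta_{Nv}\theta)(Mv)+\int NM(\cdots).
$$
Symmetry requires $v\cdot\Omega(Mv)=0$. After polarization, with $v_i=GS_i'$,
\begin{equation}
v_1\cdot\Omega(Mv_2)+v_2\cdot\Omega(Mv_1)=0.\label{Om}
\end{equation}

Suppose $\Omega$ has order $m\ge1$, and choose a generic point at which its principal symbol $\sigma(k)$ is nonzero. Taking $M=(k\cdot x)^m$ and using Lemma 1(ii), we see that $\sigma(k)$ is an antisymmetric bilinear form. A skew operator of odd order has a symmetric symbol, so $m$ is even. Taking $v_2(x_0)=0$ in (\ref{Om}), we see that Lemma 3 applies to each component of $\Omega G$. Thus $m=2$ and $\sigma(k)$ has rank at most one. An antisymmetric form of rank at most one is zero, a contradiction.

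So $d\theta(u,v)=\int d^3x\,\omega(u,v)$, with $\omega$ a pointwise antisymmetric form. Let $r$ be the highest order of the derivatives of $h$ in $\omega$. The identity $dd\theta=0$ reads
$$
\int d^3x\,\big[(\delta_u\omega)(v,z)+(\delta_v\omega)(z,u)+(\delta_z\omega)(u,v)\big]=0 .
$$
Suppose $r\ge2$. Integrate by parts to remove all derivatives from $z$, and evaluate the coefficient of $z$ at $x=0$ for $u=(k\cdot x)u_0$ and $v=(k\cdot x)^{r-1}v_0$. The first two terms vanish. The third gives the order $r$ symbol of $z\mapsto(\delta_z\omega)(u_0,v_0)$, which must then be zero, contrary to the definition of $r$. Hence $r\le1$.

In normal coordinates $\omega$ is therefore an $SO(3)$-invariant antisymmetric form on symmetric tensors, that is, on ${\bf1}\oplus{\bf5}$. All invariant forms on this space are symmetric, so $d\theta=0$.

Split $w=\sum w_n$ according to the number $n$ of derivatives. Under $h\to sh$ the corresponding form $\theta_n$ scales as $s^{(3-n)/2}$, so each $\theta_n$ is closed. Cartan's formula for the scaling vector field gives
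$$
\frac{3-n}2\,\theta_n=d\int h_{ab}w_n^{ab}.
$$
Thus $w_n$ is the gradient of an invariant functional if $n\ne3$. The tensor $w_3$ is linear in $\nabla_cR_{ab}$, which transforms as ${\bf7}\oplus{\bf5}\oplus{\bf3}$. It is therefore a multiple of the Cotton tensor (compare \cite{An}). This proves $w=W'$.

\pf{Step 4. The potential} We now have $H_N=e^{-W}(\Box_N+\int Nf)e^W$ with $f=U-\langle W',W'\rangle$. The part of the commutator linear in $S$ vanishes only if $d[\int Mf](NGS')$ is symmetric in $N$ and $M$. Let $\ell p$ be the variation of $f$ under $\delta h=Gp$. The condition becomes
$$
\ell(NS')=S'\cdot\ell^*N .
$$
The right side vanishes wherever $S'$ does, so Lemma 3 applies. It shows that $f$ contains at most second derivatives of the metric, so $f$ is a function of $R_{ab}$. It also shows that the second order symbol of $\delta f$ is proportional to that of $\delta R$. Second derivatives of the metric produce all values of $R_{ab}$, so $\partial f/\partial R_{ab}$ is proportional to $h^{ab}$. Hence $f=f(R)$.

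Finally, use (\ref{id2}) and $\nabla_aS'^{ab}=0$. The condition reduces to
$$
\int J^b(N\nabla_bM-M\nabla_bN)=0,\qquad J^b=f''(R)\,S'^{ab}\nabla_aR .
$$
Thus $2J\cdot\nabla M+M\,{\rm div}J=0$ for all $M$, and $J=0$. At a generic point $dR\ne0$ and $S'$ is arbitrary, so $f''=0$. This proves Theorem 2.
\eop

Steps 1 and 2 use only pairs $S,T$ with $T'=0$. They are unchanged if the right side of (\ref{crit}) is replaced by $H_n\Psi$, where the lapse $n$ is built locally from $N,M,h$ and stands to the left. Such a term contributes only $\Gamma_n(S,T)=0$. Contact terms are therefore excluded under this weaker notion of closure as well.

Let us apply the theorem to the Einstein potential. On spaces of constant curvature any natural symmetric tensor has the form
\begin{equation}
w=p(R)\,h,\qquad \langle w,w\rangle=-\tfrac32\,p(R)^2,\label{sphere}
\end{equation}
with $p$ a polynomial. If $U=\kappa^{-4}(R+2\Lambda)$, condition (b) forces $p$ to be constant for $w=W'$, and then $c_1=\kappa^{-4}$.

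The final operator of \cite{BK1} has $L_{ab}=\alpha h_{ab}+\gamma(R_{ab}-\frac14h_{ab}R)$, after rescaling its constants. The Taylor coefficients of its kernel are proportional to $\rho^{(3)},\rho^{(5)},\dots$. Thus
\medskip

{\em The operator of \cite{BK1} is anomaly free on all of $\F_0$ if and only if $\gamma=0$ and $\rho^{(3)}=\rho^{(5)}=\dots=0$.}
\medskip

The kernel used in \cite{MS} has a nonzero renormalized coincidence limit. With products understood as in (\ref{crit}), it therefore has anomalies beyond the one cancelled there. Likewise, the tuning of the regulator proposed in \cite{BK2} can succeed on all states only by removing every contact term.

\section{Solutions}

The exact solutions of \cite{BK1,BK2,KM} lie in $\F_0$. Such solutions cannot coexist with closure on all states.

\stm{Theorem 3} {\em If $H$ satisfies the conditions of Theorem 2 with $c_1\ne0$, no nonzero $\Psi\in\F_0$ obeys $H_N\Psi=0$ for all $N$. Consequently, an admissible operator with the Einstein potential which has a nonzero solution in $\F_0$ violates (\ref{crit}) on some other state of $\F_0$.}

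\pf{Proof} Let $\Psi=F(I_1,\dots,I_n)$. A combination of the $I_i$ with zero gradient is constant, so we may assume that the natural tensors $I_i'$ are linearly independent. For $z\in\mathbb C^n$ put $w_z=W'+\sum z_iI_i'$ and expand
$$
\langle w_z,w_z\rangle+c_1R+c_0=\sum_\mu p_\mu(z)f_\mu
$$
in linearly independent natural scalars $f_\mu$. The polynomials $p_\mu$ have no common zero. Indeed, by (\ref{sphere}) a common zero would make $c_1R+c_0$ the square of a polynomial in $R$. By Hilbert's Nullstellensatz, $\sum q_\mu p_\mu=1$ for some polynomials $q_\mu$.

The Wheeler--De Witt equation reads
$$
\sum_\mu\big(p_\mu(\partial)F\big)(I[h])\,f_\mu(x)=0 .
$$
Consider the metrics for which the functions $f_\mu$ are linearly independent on $\Sigma$, and so are the fields $I_i'$. This set is open. It is also dense, because each independence follows from the nonvanishing of a determinant of values at finitely many points, and such a determinant can be chosen to be a nonzero analytic function of the jets at those points.

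On this set $h\mapsto I[h]$ is a submersion, so its image is open in $\mathbb R^n$. There every $p_\mu(\partial)F$ vanishes, and hence $F=\sum q_\mu(\partial)p_\mu(\partial)F=0$. By continuity $\Psi=0$.
\eop

We are thus led to infinite series, and here closure on states of arbitrarily high order becomes useful. We take $H=H^0$ with $c_0\ne0$, and put
$$
S_*=\lambda\V+\mu\R,\qquad \lambda=\pm\sqrt{8c_0/3},\qquad \mu=4c_1/\lambda .
$$

To have enough free data, we restrict to metrics whose Cotton tensor vanishes nowhere. This tensor has five independent components on a three-manifold, so by Thom's transversality theorem these metrics form an open dense set. Define $\F^*$ and $\F_0^*$ as before, but allow integer powers of $|C|^{1/3}$ in the integrands. Formula (\ref{H}) and the proof of Theorem 1 apply without change.

The metric $\hat h=|C|^{2/3}h$ is unchanged by Weyl transformations of $h$. So every $\Phi\in\F_0$ gives a Weyl invariant element $\Phi[\hat h]$ of $\F_0^*$. The simplest examples are arbitrary smooth functions of $\V[\hat h]=\int|C|$.

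\stm{Theorem 4} {\em For either sign of $\lambda$, consider formal series
$$
\Psi=e^{S_*}\sum_{j\ge0}\Phi_j,\qquad \Phi_j\in\F_0^*,\qquad \Phi_j[s^2h]=s^{-j}\Phi_j[h].
$$
Such a series satisfies $H^0_N\Psi=0$ for every $N$ if and only if $\Phi_0$ is Weyl invariant and, for $j\geq1$,
\begin{equation}
\Phi_j=-\frac4{\lambda j}\Big(\mu^2\,\Gamma_1(\R,\R)\,\Phi_{j-1}+2\mu\,d\Phi_{j-2}(G\R')+\Box_1\Phi_{j-3}\Big).\label{rec}
\end{equation}
Here the subscript $1$ means $N=1$, and $\Phi_j=0$ for $j<0$.}

\pf{Proof} We have $G\V'=-\frac14h$ and $(G\R')_{ab}=-R_{ab}+\frac14h_{ab}R$. Hence $\langle\V',\V'\rangle=-\frac38$ and $\langle\V',\R'\rangle=-\frac18R$. The choice of $\lambda$ and $\mu$ cancels the potential in $\tilde H_N=e^{-S_*}H^0_Ne^{S_*}$, leaving
$$
\tilde H_N\Phi=-\frac\lambda2\,d\Phi(Nh)+\mu^2\,\Gamma_N(\R,\R)\,\Phi+2\mu\,d\Phi(NG\R')+\Box_N\Phi .
$$
These four terms lower the degree in $s$ by $0,1,2,3$ respectively. Put $\Phi=\sum\Phi_j$. In degree zero, $\tilde H_N\Phi=0$ says that $\Phi_0$ is Weyl invariant. Since $d\Phi_j(h)=-\frac j2\Phi_j$, the single equation $\tilde H_1\Phi=0$ is equivalent to (\ref{rec}). Both conditions are therefore necessary.

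Conversely, assume both. Theorem 1 gives, degree by degree,
$$
\tilde H_1\tilde H_N\Phi=\tilde H_N\tilde H_1\Phi=0 .
$$
Suppose $\tilde H_N\Phi\ne0$, and let $Y$ be its leading term, of degree $-j$. Weyl invariance of $\Phi_0$ gives $j\ge1$. The term of degree $-j$ in $\tilde H_1\tilde H_N\Phi$ is then $\frac14\lambda jY\ne0$, a contradiction.
\eop

For example,
$$
\Phi_1=-\frac{4\mu^2}{\lambda}\,\Phi_0\int\Big(R_{ab}R^{ab}-\frac38R^2\Big).
$$
In the expansion of \cite{MS} the local equations outnumber the unknowns, and the regulator must be adjusted again at higher orders. Here the surplus equations follow from the algebra. The same mechanism underlies the classical gradient expansion of Parry, Salopek and Stewart \cite{PSS}. The appearance of Weyl invariant data at large volume is also known \cite{Fr,Raju}. Theorem 4 adds a proof to all orders, for a fully defined quantum operator.

\section{Quantum potential interpretation}

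In \cite{BK1} the real part of the Wheeler--De Witt equation led to an effective hamiltonian constraint which is not first class. The authors asked whether this loss of four-dimensional covariance is physical. For the anomaly-free operator there is a large family of solutions for which it does not occur.

Take $c_1=\kappa^{-4}$ and $c_0=2\Lambda\kappa^{-4}<0$, which in our convention is the de Sitter sign. Then $\lambda$ and $\mu$ are imaginary. Let $Z=I[\hat h]$, with $I$ any real invariant functional. Define $S=\lambda\V+\sum_{j\ge-1}S_j$ by
$$
S_{-1}=\mu\R,\qquad S_0=iZ,\qquad
S_j=-\frac4{\lambda j}\sum_{\substack{k+l=j-3\\ k,l\ge-1}}\Gamma_1(S_k,S_l)\quad(j\ge1).
$$
By induction each $S_j$ is local, imaginary and of degree $-j$. The recursion says precisely that $H^0_1e^S=0$. Thus $e^S$ is the solution of Theorem 4 with $\Phi_0=e^{iZ}$.

Its modulus is one, so the quantum potential vanishes. Writing $S=i\Theta$, the equation for general $N$ becomes
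$$
\kappa^2\langle\Theta',\Theta'\rangle-\kappa^{-2}(R+2\Lambda)=0 .
$$
The momenta $\pi^{ab}=\sqrt h\,\Theta'^{ab}$ therefore obey the unmodified constraints of general relativity, to all orders of the expansion.

\section{Conclusions}

The algebra of constraints can be represented without anomaly on all wavefunctions built from integrals of scalar densities. This requirement fixes the renormalized Wheeler--De Witt operator up to two constants and a factor $e^W$ in the wavefunction. Every nonzero local covariant contact term produces an anomaly, already on a state at most quadratic in such integrals. The known closed-form solutions in this space belong to anomalous operators. The anomaly-free operator with $c_0\neq0$ has instead two families of series solutions, labelled by conformally invariant functionals.

These results concern operators of the form (\ref{H}), renormalized after each action. They do not cover regulators depending on global quantities, such as the total volume option of \cite{Feng}, or counterterms of higher order in the momenta. We have not constructed an inner product, and we make no claim that the series of Theorem 4 converge. It also remains to extend the operator to nonlocal states whose second variation has a power singularity at coincident points, as the graviton vacuum does.

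\begin{thebibliography}{99}
\bibitem{DW} B.~S.~DeWitt, Phys. Rev. {\bf160} (1967) 1113.
\bibitem{TW} N.~C.~Tsamis and R.~P.~Woodard, Phys. Rev. D {\bf36} (1987) 3641.
\bibitem{FJ} J.~L.~Friedman and I.~Jack, Phys. Rev. D {\bf37} (1988) 3495.
\bibitem{BK1} A.~B\l aut and J.~Kowalski--Glikman, {\em Algebra of constraints and solutions of quantum gravity}, gr-qc/9607004.
\bibitem{BK2} A.~B\l aut and J.~Kowalski--Glikman, {\em Constraints and solutions of quantum gravity in metric representation}, gr-qc/9710039.
\bibitem{HMS} T.~Horiguchi, K.~Maeda and M.~Sakamoto, Phys. Lett. B {\bf344} (1995) 105.
\bibitem{MS} K.~Maeda and M.~Sakamoto, {\em Strong coupling quantum gravity and physics beyond the Planck scale}, hep-th/9604150.
\bibitem{Feng} J.~C.~Feng, {\em Volume average regularization for the Wheeler--DeWitt equation}, arXiv:1802.08576.
\bibitem{Th} T.~Thiemann, arXiv:2606.24858 and arXiv:2606.28788.
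\bibitem{Ku} K.~Kucha\v r, J. Math. Phys. {\bf15} (1974) 708.
\bibitem{HKT} S.~A.~Hojman, K.~Kucha\v r and C.~Teitelboim, Ann. Phys. {\bf96} (1976) 88.
\bibitem{FM} S.~Farkas and E.~J.~Martinec, J. Math. Phys. {\bf52} (2011) 062501.
\bibitem{GS} H.~Gomes and V.~Shyam, {\em Extending the rigidity of general relativity}, arXiv:1608.08236.
\bibitem{Man} P.~Mansfield, Nucl. Phys. B {\bf418} (1994) 113.
\bibitem{KM} J.~Kowalski--Glikman and K.~A.~Meissner, Phys. Lett. B {\bf376} (1996) 48.
\bibitem{Komar} A.~Komar, Phys. Rev. {\bf111} (1958) 1182.
\bibitem{An} I.~M.~Anderson, Ann. Math. {\bf120} (1984) 329.
\bibitem{PSS} J.~Parry, D.~S.~Salopek and J.~M.~Stewart, Phys. Rev. D {\bf49} (1994) 2872.
\bibitem{Fr} L.~Freidel, {\em Reconstructing AdS/CFT}, arXiv:0804.0632.
\bibitem{Raju} T.~Chakraborty, J.~Chakravarty, V.~Godet, P.~Paul and S.~Raju, {\em The Hilbert space of de Sitter quantum gravity}, arXiv:2303.16315.
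\end{thebibliography}

\end{document}
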